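# Exponentially Long-Lived Vortons at Rest in Miscible Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vorton is a vortex ring held open by a second condensate that circulates in its core. Metlitski and Zhitnitsky argued that a two-component Bose-Einstein condensate with $U(2)$-symmetric interactions supports arbitrarily large vortons at rest. Later constructions in uniform condensates have relied on phase separation, and without it a virial identity excludes stationary vortons. We prove that phase separation is nevertheless unnecessary for a long-lived vorton. For every repulsive miscible mixture of equal masses, including the $U(2)$ model, and every large winding number $N$, we construct a thin ring of the predicted radius. Under the Gross-Pitaevskii evolution it stays at rest for a time of at least $\exp[cN/(\ln N)^{3/2}]$, as do all sufficiently close axially symmetric initial data. The core condensate has enough energy to escape, but a centrifugal barrier holds it in.

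## I. Introduction

The first vortex made in an atomic Bose-Einstein condensate (BEC) had its core filled by a second component [1]. Strings of this kind had been introduced in field theory by Witten [2]. Davis and Shellard [3] observed that a loop of such a string can be supported by the charge and winding number of the core condensate, and called it a vorton.

Metlitski and Zhitnitsky [4] applied this idea to a uniform two-component BEC with equal scattering lengths. They minimized an approximate loop energy over the radius and predicted a vorton at rest with $R^3=N^2Q/\pi\mu$. Here $N$ is the winding number, $Q$ the number of trapped particles and $\mu$ the string tension.

Other work on uniform condensates has assumed phase separation, $g_{12}^2>g_{11}g_{22}$. Battye, Cooper and Sutcliffe [5] found rings at rest numerically under this condition. The variational study [6] and the production scheme [7] also work in that regime. The relativistic vortons of Refs. [8, 9] are numerical solutions. Rings that move have been constructed rigorously in a single condensate [10].

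There is a reason for this restriction. As we recall in Section II, a miscible mixture has no localized stationary vorton. This includes the model of Ref. [4], so its prediction cannot hold for all time.

We prove that the prediction does hold for an exponentially long time, for axially symmetric data, throughout the range $0<g_{12}\le\sqrt{g_{11}g_{22}}$. The theorem concerns the full time-dependent equations in infinite space, with no trap and no thin-string approximation. We know of no earlier nonlinear lifetime bound for such rings.

The leakage mechanism is familiar in linear problems. It is the bending loss of an optical fiber [11], and it has been computed for fermions on a given string loop [12]. In our problem the waveguide is itself dynamical and is held open by the particles that leak from it.

From the theory of shape resonances we borrow the comparison with a confined problem [13] and Agmon's weighted estimates [14]. The analysis of the core adapts Ginzburg-Landau methods [15, 16]. The further ingredient is a Lyapunov functional from which the negative energy of the escaped particles has been removed by spectral calculus.

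Section II sets up the model. Section III proves two facts about straight strings. In Section IV we state the theorem, construct the ring and bound its lifetime.

## II. The Lagrangian and the obstruction to stationary rings

In the units of the Appendix, the Lagrangian for $\Phi=(\psi,\phi)$ is

$$\mathcal L=i\Phi^\dagger\partial_t\Phi-|\nabla\Phi|^2-V,\qquad V=\tfrac12\big(|\psi|^2-1+g|\phi|^2\big)^2+\tfrac12(\lambda-g^2)|\phi|^4, \tag{1}$$

where $g=g_{12}/g_{11}$ and $\lambda=g_{22}/g_{11}$. We assume $0<g\le\sqrt\lambda$, so that $V\ge0$. Ref. [4] has $g=\lambda=1$. Its additional term $\delta m^2|\phi|^2$ is removed by a time-dependent phase rotation of $\phi$.

The equations of motion are

$$i\partial_t\psi=-\Delta\psi+(|\psi|^2-1+g|\phi|^2)\psi,\qquad i\partial_t\phi=-\Delta\phi+\big(g(|\psi|^2-1)+\lambda|\phi|^2\big)\phi. \tag{2}$$

They conserve $E=\int(|\nabla\Phi|^2+V)\,d^3x$ and $Q=\int|\phi|^2d^3x$.

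We use cylindrical coordinates and write $x=(\rho,z)$ for a point of the half-plane $\rho>0$. Thus $d^3x=2\pi\rho\,d^2x$, and $B_s(b)$ denotes a disc in this half-plane. Let $\mathcal C_N$ be the class of finite-energy fields

$$\psi=\psi(x),\qquad \phi=e^{iN\theta}u(x),\qquad \psi-1\in L^6(\mathbb R^3),\quad \phi\in H^1(\mathbb R^3).$$

Such fields carry angular momentum $NQ$.

Suppose that $(\psi,e^{-i\omega t}\phi)$ is a nonconstant stationary solution of finite $E$ and $Q$. Derrick's scaling identity gives

$$\int(|\nabla\Phi|^2+3V)\,d^3x=3\omega Q,$$

so $\omega>0$ and $\phi\neq0$. Then $\phi$ is a normalizable eigenfunction of $-\Delta+g(|\psi|^2-1)+\lambda|\phi|^2$ with a positive eigenvalue. Kato's theorem [17] forbids this whenever the potential decays faster than the inverse distance. Virial arguments of this type are standard for ring solitons [8]. We therefore look for rings that are only very nearly stationary.

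## III. Condensation in the string core

The cross section of a thin ring should solve the planar equations

$$-\Delta\psi+(|\psi|^2-1+gu^2)\psi=0,\qquad -\Delta u+\big(\nu+g(|\psi|^2-1)+\lambda u^2\big)u=0, \tag{3}$$

with $u\ge0$. The constant $\nu$ is the binding energy of a $\phi$ particle to the string, called $\widehat{\delta m}{}^2$ in Ref. [4]. We need two properties of bounded solutions, and we assume no radial symmetry.

We will use the Keller-Osserman maximum principle [18]. If $y\ge0$ satisfies $\Delta y\ge c(y-y_0)y$ on $\mathbb R^n$, with $c>0$ and $y_0\ge0$, then $y\le y_0$. For (3) it gives $|\psi|\le1$ and, when $\nu\geq0$, $\lambda u^2\le g$. Elliptic estimates then bound the derivatives.

**Lemma 1.** *For each $S>0$ there is $\nu_0\in(0,1]$ with the following property. If a bounded solution of (3) has $\psi(0)=0$, $\int u^2\le S$ and*

$$-\Delta+\nu+g(|\psi|^2-1)+\lambda u^2\ge0$$

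*as a quadratic form, then $\nu\ge\nu_0$.*

*Proof.* Very wide test functions show that $\nu\ge0$. If the lemma failed, local compactness would produce a solution with the same properties and $\nu=0$.

If $u\equiv0$, the operator $-\Delta-g(1-|\psi|^2)$ is nonnegative. This is impossible, since every nonzero attractive potential binds in two dimensions.

Otherwise $u>0$, $u\to0$ at infinity, and $-\Delta u+\lambda u^3\ge0$. For small $c>0$ the function $c/|x|$ is a subsolution on $|x|\ge1$ and lies below $u$ on the unit circle. By comparison $u\ge c/|x|$ there, which contradicts $u\in L^2$. ∎

The second property extends the quantization theorem of Brezis, Merle and Rivière [16]. Put

$$W=V+\nu u^2,\qquad e=|\nabla\psi|^2+|\nabla u|^2+W.$$

Multiplying (3) by $x\cdot\nabla(\psi,u)$ gives the Pohozaev identity

$$2\int_{B_s}W=s\oint_{\partial B_s}\big(e-2|\partial_r\psi|^2-2|\partial_ru|^2\big). \tag{4}$$

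**Lemma 2.** *Let a bounded solution of (3) have $\nu>0$ and $\int W<\infty$. Then $|\psi|\to1$ at infinity and $\int W=\pi d^2$, where $d$ is the winding number of $\psi$ at infinity. In particular, $d=0$ implies $|\psi|\equiv1$ and $u\equiv0$.*

*Proof.* The functions $u$ and $1-|\psi|^2$ are Lipschitz and square integrable, so they tend to zero. Any limit of distant translates of $\psi$ is harmonic with modulus one, hence constant. Therefore $\nabla\psi\to0$ as well.

Outside a disc write $\psi=fe^{i(d\varphi+H)}$, where $\varphi$ is the polar angle and $H$ is single valued. Extend $H$ smoothly to the plane. Let $\zeta$ be a radial cutoff that vanishes near the origin and equals one outside the disc, and set

$$F=\operatorname{Im}(\bar\psi\nabla\psi)-d\,\zeta\nabla\varphi-\nabla H.$$

Outside the disc $F=(f^2-1)\nabla(d\varphi+H)$, so $F\in L^2$. The first two terms of $F$ are divergence free, so $\Delta H=-\operatorname{div}F$. Thus $\nabla H$ is an $L^2$ field plus a harmonic field. The harmonic field vanishes by the mean value property, because $\nabla H\to0$.

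Equations (3) now show that $\Delta f$ and $\Delta u$ are square integrable near infinity, and hence so are $\nabla f$ and $\nabla u$. Choose radii $s\to\infty$ along which

$$s\oint\big(|\nabla f|^2+|\nabla H|^2+|\nabla u|^2+W\big)\to0.$$

Along them the right side of (4) tends to $2\pi d^2$. ∎

## IV. Vortons

### A. Long-lived string loops

We begin with the physical picture. The loop energy of Ref. [4] is $2\pi\mu R+N^2Q/R^2$, with $\mu\simeq2\pi\ln R$. Let $\Sigma=Q/2\pi R$ be the number of trapped particles per unit length. To leading order, the minimum lies at

$$k^2\equiv\frac{N^2}{R^2}=\frac{\pi}{\Sigma}\ln R. \tag{5}$$

A trapped particle has energy $\omega\simeq k^2-\nu$. This is positive for a large ring, so the particle can escape to infinity. Outside the core, however, it sees the centrifugal potential $N^2/\rho^2$. That potential stays above $\omega$ over a distance of about $\nu R/2k^2$, which is of order $N/(\ln N)^{3/2}$. The following theorem turns this picture into a bound for the nonlinear evolution.

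**Theorem.** *Fix $0<g\le\sqrt\lambda$ and $\Sigma>0$. There are positive constants $c,C,s_0,p$ with the following property. For every sufficiently large integer $N$, define $R$ by (5) and put $\mu=2\pi\ln R$. Then there exist $\Phi_*=(\psi_*,\phi_*)\in\mathcal C_N$ with $\phi_*=e^{iN\theta}u_*$, a frequency $\omega$, and a point $a=(\rho_a,z_a)$ such that:*

*(a) The field is a single thin ring. The phase of $\psi_*$ winds once around the circle $|x-a|=s_0$, and $|\psi_*|\ge\frac12$ everywhere outside it. Moreover $0\le u_*\le Ce^{-c|x-a|}$.*

*(b) As $N\to\infty$, we have $\rho_a\sim R$, $Q\sim2\pi R\Sigma$ and $c\le N^2/\rho_a^2-\omega\le C$. Moreover*

$$\rho_a^3\sim\frac{N^2Q}{\pi\mu},\qquad E\sim3\pi\mu\rho_a .$$

*(c) Let*

$$\exp\big[-cN/(\ln N)^{3/2}\big]\le\varepsilon\le N^{-p}.$$

*If $\Phi(0)\in\mathcal C_N$ and $\|\Phi(0)-\Phi_*\|_{H^1}\le\varepsilon$, then the solution of (2) exists for $|t|\le\varepsilon^{-1/5}$. Throughout this interval,*

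$$\big\|\big(\psi(t)-\psi_*,\ e^{i\omega t}\phi(t)-\phi_*\big)\big\|_{H^1(\mathbb R^3)}\le\varepsilon^{2/3}. \tag{6}$$

The smallest allowed $\varepsilon$ gives the lifetime stated in the abstract. No translation appears in (6), so the ring is at rest.

The vortex also persists. By (6) and Fubini's theorem, at each time $\psi(t)$ is uniformly close to $\psi_*$ on some circle $|x-a|=s\in[s_0,s_0+1]$. It therefore winds once around that circle.

Below, $c$ and $C$ depend only on $g,\lambda,\Sigma$ and may change from line to line. We always take $N$ large.

### B. Construction of the ring

We minimize the energy with two auxiliary terms. One confines $\phi$, and the other forces a vortex to be present. We then show that the first is exponentially small and the second vanishes.

**Step 1. The auxiliary problem.** Take $\nu_0$ from Lemma 1 with $S=2\Sigma$, and put

$$\ell=\ln R,\qquad \vartheta=\nu_0/20,\qquad \beta=16k^2/R,\qquad D=\vartheta/\beta .$$

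Then $D$ is of order $R/\ell$, that is, of order $N/(\ln N)^{3/2}$. Powers of $N$ will be absorbed into factors $e^{-cD}$.

For a center $x_0=(\rho_0,z_0)$ with $R/2\le\rho_0\le2R$, define

$$U=2\beta(|x-x_0|-D)_+,\qquad \Gamma=\frac1{2\pi}\int\chi(|x-x_0|)\operatorname{Im}(\bar\psi\,\partial_\tau\psi)\,d^2x .$$

Here $\tau$ is the unit tangent to circles about $x_0$. The function $\chi\ge0$ is a fixed smooth bump, rescaled to have support in $[2D,3D]$ and integral one. Thus $\Gamma$ is an averaged circulation.

Put $k_0=N/\rho_0$. Convexity of $\rho^{-2}$ and the inequality $2N^2/\rho_0^3\le\beta$ give

$$N^2/\rho^2+U\ge k_0^2-\vartheta+\beta(|x-x_0|-D)_+ . \tag{7}$$

The left side equals $k_0^2$ at $x_0$. Within distance $O(D)$ of $x_0$, its Lipschitz constant is at most $4\beta$.

Let $G:\mathbb R\to[0,1]$ be smooth and even, with $G=1$ on $[-\frac14,\frac14]$ and $G=0$ outside $[-\frac12,\frac12]$. With $Q_0=2\pi R\Sigma$, we minimize

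$$\mathcal F=E+\int U|\phi|^2d^3x+\tfrac12(Q-Q_0)^2+8\pi^2R\ell\,G(\Gamma)$$

over $\Phi\in\mathcal C_N$ *and over the center* $x_0$.

A minimizer exists. We may translate so that $z_0=0$, and all the terms are nonnegative. Along a minimizing sequence $\phi$ converges strongly in $L^2$, because $U\to\infty$ at infinity. The circulation $\Gamma$ is weakly continuous, and the other terms are lower semicontinuous. Replacing $u$ by $|u|$, we may take $u\ge0$.

For a trial field take $x_0=(R,0)$ and identify $x$ with $\rho+iz$. Let $\psi$ have modulus $\min(1,|x-R|)$ and the phase of $(x-R)/(x+R)$. Let $u$ be a fixed radial bump about $x_0$ with $\int u^2d^2x=\Sigma$.

This field has $\Gamma=1$ and $Q=Q_0$. Its vortex energy is $4\pi^2R\ell+O(R)$, and its centrifugal energy is $2\pi^2R\ell+O(R)$. The minimizer therefore satisfies

$$\mathcal F\le6\pi^2R\ell+CR,\qquad |\Gamma|>\tfrac14,\qquad |Q-Q_0|\le C\sqrt{R\ell}. \tag{8}$$

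**Step 2. Equations and uniform bounds.** Put $\omega=Q_0-Q$ and $\Delta_3=\Delta_x+\rho^{-1}\partial_\rho$. The Euler-Lagrange equations are

$$-\Delta_3\psi+(|\psi|^2-1+gu^2)\psi=i\mathbf A\cdot\nabla\psi,\qquad -\Delta_3u+qu=0, \tag{9}$$

where

$$q=\nu(x)+g(|\psi|^2-1)+\lambda u^2,\qquad \nu(x)=N^2/\rho^2+U-\omega .$$

The real vector field $\mathbf A$ is a numerical multiple of $R\ell\,G'(\Gamma)\chi\tau/\rho$, so $|\mathbf A|\le C\ell/D$. The fields $\psi$ and $\phi$ are $C^2$ by elliptic regularity. Varying $u$ in an imaginary direction gives

$$-\Delta_3+q\ge0 . \tag{10}$$

The first equation in (9) implies $\Delta_3|\psi|^2\ge2(|\psi|^2-1-|\mathbf A|^2/4)|\psi|^2$. Hence $|\psi|\le1+o(1)$.

Pairing the second equation with $u$ gives $\inf\nu\le g$, so $\omega\ge k_0^2-\vartheta-g$. Testing (10) with a bump of width $D$ at $x_0$ gives $\omega\le k_0^2+C$.

By (7), $\nu\ge-C$, and the maximum principle gives $u\le C$. By (7) again, there is a fixed multiple $D_1\ge3D$ of $D$ such that

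$$\nu\ge g+1\quad\text{outside }B_{D_1}(x_0). \tag{11}$$

On the disc $\mathcal B=B_{3D_1}(x_0)$, the function $\nu$ is bounded and $\int_{\mathcal B}u^2d^2x\le2\Sigma+o(1)$.

Take any points $b\in B_{2D_1}(x_0)$, depending on $N$. By elliptic estimates, a subsequence of the translates $(\psi,u)(b+\cdot)$ converges in $C^2_{\rm loc}$ to a bounded solution of (3). We call it a *local limit at* $b$. It has constant $\nu=\lim\nu(b)$ and $\int u^2\le2\Sigma$, and it inherits (10).

Put $\alpha=\rho_0/R$ and $e_0=|\nabla\psi|^2+|\nabla u|^2+V$. Subtracting the centrifugal energy from (8), by means of (7), gives

$$\int\frac\rho R\,e_0\,d^2x\le\pi\ell(3-\alpha^{-2})+C. \tag{12}$$

On $\mathcal B$ we have $\rho/R=\alpha+O(1/\ell)$. With $W=V+\nu(x)u^2$ and $e$ as in Section III, it follows that

$$\int_{\mathcal B}e\,d^2x\le2\pi\ell-\pi\ell\,\frac{(\alpha-1)^2(2\alpha+1)}{\alpha^3}+C. \tag{13}$$

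**Step 3. The condensate is bound to a core.** Suppose that $|\psi|\ge\epsilon>0$ on the annulus $2D\le|x-x_0|\le3D$, with winding number $d$. Writing $\psi$ in polar form and using (13), we get

$$|\Gamma-d|\le\frac{C}{\epsilon D}\,\big\||\psi|^2-1\big\|_{L^2(\mathcal B)}\|\nabla\psi\|_{L^2(\mathcal B)}\le\frac{C\ell}{\epsilon D}. \tag{14}$$

Let $a$ minimize $|\psi|$ on the closed disc of radius $3D$ about $x_0$. Either $\psi(a)=0$, or (14) applies with $d=0$ and $\epsilon=|\psi(a)|$. Since $|\Gamma|>\frac14$, we have $\psi(a)\to0$ in both cases.

Lemma 1 applies to every local limit at $a$, so $\nu(a)\ge\nu_0-o(1)$. By (7) and the Lipschitz bound,

$$\nu(x)\ge\nu(a)-13\vartheta\ge\nu_0/4\quad\text{for all }x. \tag{15}$$

In particular $W\ge0$.

**Step 4. There is exactly one core.** Derive (4) for equations (9) on a disc $B_s(b)$, with $b\in B_{2D_1}(x_0)$. The extra terms come from $\rho^{-1}\partial_\rho$, from $\mathbf A$ and from $\nabla\nu$. By (13) they total at most $Cs\ell^2/D$. Hence

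$$s\oint_{\partial B_s(b)}e\ \ge\ 2\int_{B_s(b)}W-\frac C\ell\qquad\text{for }s\le s_1\equiv D/\ell^3 . \tag{16}$$

Note that $\ln s_1\sim\ell$.

Divide (16) by $s$ and integrate from any fixed radius up to $s_1$. Comparison with (13) shows that every local limit has $\int W\le\pi$. By Lemma 2, a local limit is either trivial, or has $|d|=1$ and $\int W=\pi$.

Every local limit at $a$ is nontrivial. The same integration therefore gives $\int_{B_{s_1}(a)}e\ge(2\pi-o(1))\ell$. From (13) and (12) we conclude that

$$\alpha\to1,\qquad \int_{|x-a|>s_1}\rho\,e_0\,d^2x=o(R\ell). \tag{17}$$

Suppose that there were also a nontrivial local limit at points $b$ with $\Lambda=|b-a|\to\infty$. Fix $\sigma$ so that $B_\sigma(a)$ and $B_\sigma(b)$ each carry $\int W\ge3\pi/4$.

For $\sigma\le s\le\min(\Lambda/2,s_1)$, apply (16) about both points. For $2\Lambda\le s\le s_1$, apply it about $a$ alone, since the disc then contains both cores. The regions swept out are disjoint, and each value of $s$ contributes at least $(3\pi-o(1))/s$. The total is at least $(3\pi-o(1))\ell$, which contradicts (13).

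Consequently there is an $N$-independent $s_0$ such that

$$|\psi|^2\ge1-\min\big(\tfrac12,\nu_0/8g\big)\quad\text{on }B_{2D_1}(x_0)\setminus B_{s_0}(a).$$

The winding number around $B_{s_0}(a)$ is $\pm1$. Conjugating $\psi$ if necessary, we make it $+1$. Together with (11) and (15), the last bound gives the barrier

$$q\ge\nu_0/8\quad\text{for all }|x-a|\ge s_0 . \tag{18}$$

**Step 5. The auxiliary terms drop out.** We have $\Delta_3e^{-c|x-a|}\le(c^2+c/\rho)e^{-c|x-a|}$. For small $c$, this coefficient is less than $q$ outside $B_{s_0}(a)$. For $\rho\ge1$ this follows from (18), and for $\rho\le1$ it follows from the term $N^2/\rho^2$ in $q$.

The maximum principle now gives the upper bound in

$$e^{-C(1+|x-a|)}\le u(x)\le Ce^{-c|x-a|}. \tag{19}$$

The upper bound holds everywhere. Since $Q\sim Q_0$, it implies $u\ge c$ at some point within a bounded distance of $a$. A chain of Harnack inequalities then proves the lower bound on $B_{2D_1}(x_0)$.

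Keep the fields fixed and move the center from $x_0$ to $a$, which is allowed by (17). For the new center, (14) gives $\Gamma=1+o(1)$, so $G(\Gamma)=0$. The new confining term is at most $e^{-cD}$ by (19). Since $x_0$ was optimal, the original terms satisfy

$$\int U|\phi|^2d^3x\le e^{-cD}.$$

Put $D_*=(D-|a-x_0|)_+$. On the ray from $x_0$ through $a$, take the point at distance $D_*+2$ beyond $a$. We have $U\ge2\beta$ on the unit disc about this point. The lower bound in (19) thus gives $\int U|\phi|^2d^3x\ge e^{-C(D_*+4)}$. Hence

$$cD\le D_*\le D,\qquad U=0\ \text{ on }B_{D_*}(a),\qquad \|U\phi\|_{L^2}\le e^{-cD}. \tag{20}$$

In particular $|a-x_0|<D$, so (14) gives $\Gamma=1+o(1)$ for the original center too. The term $G(\Gamma)$ therefore vanishes identically near the minimizer, and $\mathbf A=0$.

We take this minimizer as $\Phi_*$. Part (b) follows from (8), (15), (17), (19) and the energy lower bound in Step 4.

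**Step 6. There are no distant vortices.** This step only completes part (a). We use the $\eta$-ellipticity theorem of Bethuel, Orlandi and Smets [10], in the following rescaled special case.

*Let $-\Delta\psi+(|\psi|^2-1+y)\psi=0$ in a ball of radius $2s$ in $\mathbb R^3$, with $y$ real and $|y|+|\nabla y|\le s^{-3}$. If $s$ is large and $\int\big(|\nabla\psi|^2+(|\psi|^2-1)^2\big)\le\eta_0\,s\ln s$, where $\eta_0>0$ is a small absolute constant, then $|\psi|\ge\frac12$ at the center.*

Take $b$ outside $B_{2D_1}(x_0)$, and put $s=|b-a|/8\ge cD$ and $y=gu^2$. By (19) and elliptic estimates, $y$ and $\nabla y$ are exponentially small in $s$ on the ball about $b$.

If $s\ge R/32$, the energy in the ball is $o(R\ell)$ by (17). If $s<R/32$, the ball subtends an azimuthal angle $O(s/R)$, so its energy is $o(s\ell)$. In both cases the energy is $o(s\ln s)$, and so $|\psi(b)|\ge\frac12$. This proves (a).

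### C. The centrifugal barrier

We now return to the unmodified equations. Let $w=(w_1,w_2)$ be a perturbation with the symmetry of $\mathcal C_N$. We use the real inner product $\langle v,w\rangle=\operatorname{Re}\int v^\dagger w\,d^3x$, its norm $\|\cdot\|$, and the $H^1$ norm $\|\cdot\|_1$.

The quadratic part of $E-\omega Q$ at $\Phi_*$ is $\langle Lw,w\rangle$, where $L=(L_0\oplus h)+K$ and

$$\begin{aligned}
L_0w_1&=\big(-\Delta+|\psi_*|^2-1+gu_*^2\big)w_1+2\psi_*\operatorname{Re}(\bar\psi_*w_1),\\
h&=-\Delta-\omega+g(|\psi_*|^2-1)+\lambda u_*^2,\\
\langle Kw,w\rangle&=\int\Big[4g\operatorname{Re}(\bar\psi_*w_1)\operatorname{Re}(\bar\phi_*w_2)+2\lambda\big(\operatorname{Re}\bar\phi_*w_2\big)^2\Big]d^3x .
\end{aligned}$$

We also define $\langle Pw,w\rangle=2\langle\phi_*,w_2\rangle^2$. The operators $K$ and $P$ are symmetric, with norms at most $CR$. The operator $h$ is complex linear and self-adjoint, and $h\ge-C\ell$.

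For an interval $I$, the *shell* $I$ is the set where $|x-a|/D_*\in I$. Section IV B supplies three facts.

**(i) Local positivity.** If $w_2$ is supported in the shell $[0,1]$, then $\langle(L+P)w,w\rangle\ge0$ and $\langle hw_2,w_2\rangle\ge0$. These follow from the second variation of $\mathcal F$ and from (20).

**(ii) Local coupling.** If $w_2$ vanishes on the shell $[0,\frac18]$, then by (19)

$$\|K(0,w_2)\|+\|P(0,w_2)\|\le e^{-cD}\|w_2\|.$$

Since $K$ and $P$ are symmetric, the second components of $Kw$ and $Pw$ have norm at most $e^{-cD}\|w\|$ outside that shell, for every $w$.

**(iii) A weighted inequality.** For a real, axially symmetric, compactly supported Lipschitz function $\zeta$,

$$\langle hY,\zeta^2Y\rangle=\langle h\zeta Y,\zeta Y\rangle-\big\||\nabla\zeta|\,Y\big\|^2. \tag{21}$$

For $I\subset[\frac18,1]$, let $\zeta_I=e^{\kappa\,\mathrm{dist}}-1$, where $\mathrm{dist}$ is the distance to the complement of the shell $I$ and $0<\kappa\le\sqrt{\nu_0/32}$. Then $|\nabla\zeta_I|^2\le2\kappa^2(\zeta_I^2+1)$. Equations (18) and (21) give

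$$\langle hY,\zeta_I^2Y\rangle\ge2\kappa^2\big(\|\zeta_IY\|^2-\|Y\|^2\big). \tag{22}$$

The usual energy method fails because $L$ has negative spectrum extending down to $-\omega$. This spectrum belongs to particles beyond the barrier. We remove it by adding $h_-$, where $h_\pm=\max(\pm h,0)$. The next two lemmas show that $h_-$ hardly touches the core, and that adding it restores positivity to exponential accuracy.

**Lemma 3.** *On the shell $[0,\frac12]$, the function $h_-y$ has norm at most $e^{-cD}\|y\|$, for every $y$.*

*Proof.* Put $Y(t)=e^{-th_-}h_-y$ for $t\ge0$. The spectral theorem gives $Y'=hY$, $Y(\infty)=0$, and

$$\int_0^\infty\|Y\|^2dt=\tfrac12\langle h_-y,y\rangle\le C\ell\|y\|^2 .$$

For any weight $\zeta$ as above,

$$\tfrac12\|\zeta Y(0)\|^2=-\int_0^\infty\langle hY,\zeta^2Y\rangle\,dt .$$

First take $\zeta=\zeta_I$ with $I=[\frac14,1]$. By (22), $\int\|\zeta_IY\|^2dt\le C\ell\|y\|^2$. The time integral of the squared norm of $Y$ on the shell $[\frac12,\frac34]$ is therefore at most $e^{-cD}\|y\|^2$.

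Next take a cutoff $\zeta$ equal to one on the shell $[0,\frac12]$ and supported in $[0,\frac34]$. By (21) and (i),

$$\tfrac12\|\zeta h_-y\|^2\le\int_0^\infty\big\||\nabla\zeta|\,Y\big\|^2dt\le e^{-cD}\|y\|^2 .\qquad∎$$

**Lemma 4.** *The operator $\tilde L=L+P+(0\oplus h_-)$ satisfies $\tilde L\ge-e^{-cD}$.*

*Proof.* Suppose that the bottom of its spectrum is $-\gamma<0$. Choose $w$ with $\|w\|=1$ and $\|(\tilde L+\gamma)w\|\le e^{-D}$.

Let $I=[\frac18,\frac12]$. By (ii) and Lemma 3, $(h+\gamma)w_2$ has norm at most $e^{-c_1D}$ on the shell $I$, for some $c_1>0$. Fix $\kappa$ so small that $\zeta_I^2\le e^{c_1D}$. Then (22) gives $\|\zeta_Iw_2\|\le C$. Hence $w_2$ has norm at most $e^{-cD}$ on the shell $[\frac14,\frac38]$.

Let $\zeta$ be a cutoff equal to one on the shell $[0,\frac14]$ and supported in $[0,\frac38]$, and put $w'=(w_1,\zeta w_2)$. Pair $(\tilde L+\gamma)w$ with $(w_1,\zeta^2w_2)$. Using (21), (ii) and Lemma 3, we obtain

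$$\langle(L+P)w',w'\rangle+\gamma\|w'\|^2\le e^{-cD}.$$

By (i), $\gamma\|w'\|^2\le e^{-cD}$.

Now pair $(\tilde L+\gamma)w$ with $(0,w_2)$. Since $h+h_-=h_+\ge0$, property (ii) gives

$$\gamma\|w_2\|^2\le\|(K+P)w\|+e^{-D}\le CR\|w'\|+e^{-cD}.$$

Finally, $1\le\|w'\|^2+\|w_2\|^2$. Therefore

$$\gamma\le2e^{-cD}+CR\,(e^{-cD}/\gamma)^{1/2},$$

which proves the lemma with a smaller $c$. ∎

### D. Lifetime of the vorton

Write $\psi=\psi_*+w_1$ and $\phi=e^{-i\omega t}(\phi_*+w_2)$. Equations (2) become

$$i\partial_tw=\mathcal R+Lw+\mathcal N(w),\qquad \mathcal R=(0,-U\phi_*). \tag{23}$$

The term $\mathcal N$ is quadratic and cubic in $w$. By Sobolev's inequality, $\|\mathcal N(w)\|\le C\|w\|_1^2$ when $\|w\|_1\le1$.

Equation (23) is an energy-subcritical Schrödinger system with bounded Lipschitz coefficients and a source in $H^1$. The standard theory [19] gives a unique local solution in $C(H^1)\cap C^1(H^{-1})$. The solution keeps the symmetry, conserves $E$ and $Q$, and continues as long as $\|w\|_1$ is bounded.

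By (20), (ii) and Lemmas 3 and 4, there is $\delta=e^{-cD}$ such that

$$\|\mathcal R\|\le\delta,\qquad \tilde L+\delta\ge0,\qquad \|K(0,ih_-y)\|\le\delta\|y\| . \tag{24}$$

For the last bound, split $h_-y$ at the outer edge of the shell $[0,\frac12]$. Choose the constant $c$ in part (c) so that $\delta\le\varepsilon^2$.

Put $T=\varepsilon^{-1/5}$. Suppose that on an interval $[0,t_1]$, with $t_1\le T$,

$$Z\equiv\sup\|w\|_1\le\varepsilon^{2/3}.$$

We will improve this bound by a factor of two. Below, $\lesssim$ means inequality up to a fixed power of $N$.

Let $Q_*$ be the charge of $\Phi_*$. The quantity $\mathcal S=E-\omega Q+\frac12(Q-Q_*)^2$ is conserved, and

$$\mathcal S(\Phi_*+w)-\mathcal S(\Phi_*)=2\langle\mathcal R,w\rangle+\langle(L+P)w,w\rangle+O(R\|w\|_1^3).$$

It follows that

$$\langle(L+P)w,w\rangle\lesssim\varepsilon^2+\delta Z+Z^3\lesssim\varepsilon^2 .$$

Conservation of $Q$ also gives $|\langle\phi_*,w_2\rangle|\lesssim\varepsilon$.

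The added term is almost conserved. Indeed, by (23),

$$\frac d{dt}\langle h_-w_2,w_2\rangle=2\big\langle\mathcal R+Kw+\mathcal N,\ (0,ih_-w_2)\big\rangle ,$$

because $\langle hw_2,ih_-w_2\rangle=0$. By (24), the right side is $\lesssim\delta Z+Z^3\lesssim\varepsilon^2$. Hence

$$0\le X\equiv\langle(\tilde L+\delta)w,w\rangle\lesssim T\varepsilon^2 . \tag{25}$$

The form $X$ need not control $\|w\|$, because of symmetries and long sound waves. It does control the rate at which $\|w\|$ changes. Since $\langle w,iw\rangle=\langle h_-w_2,iw_2\rangle=0$, equation (23) gives

$$\frac12\frac d{dt}\|w\|^2=\langle(\tilde L+\delta)w,iw\rangle-\langle Pw,iw\rangle+\langle\mathcal R+\mathcal N,iw\rangle .$$

Apply the Cauchy-Schwarz inequality for the nonnegative form $\tilde L+\delta$. The first term is then $\lesssim\sqrt X\,Z$. The other two terms are $\lesssim\varepsilon Z$. Integrating and using (25), we find

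$$\|w\|^2\lesssim\varepsilon^2+T^{3/2}\varepsilon Z .$$

Since $P$ and $h_-$ are nonnegative, $\|\nabla w\|^2\le X+C\ell\|w\|^2$. Therefore $Z^2\lesssim T\varepsilon^2+T^{3/2}\varepsilon Z$, and so

$$Z\lesssim T^{3/2}\varepsilon=\varepsilon^{7/10}.$$

Because $\frac7{10}>\frac23$, this gives $Z\le\frac12\varepsilon^{2/3}$ whenever $\varepsilon\le N^{-p}$ with $p$ large enough. By continuity the solution exists and satisfies (6) up to time $T$. Negative times are treated in the same way. This completes the proof of the theorem. ∎

## V. Conclusion

A uniform miscible condensate has no localized stationary vorton. It does have arbitrarily large vortons that remain at rest for a time of at least $\exp[cN/(\ln N)^{3/2}]$. Their radius and energy are asymptotically those predicted in Ref. [4]. Phase separation, although necessary for an exactly stationary ring, is thus not needed for an exponentially long-lived one. The result holds at every fixed filling $\Sigma>0$ and for arbitrarily weak repulsion between the components, once $N$ is large enough.

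The theorem has three limitations.

1. The perturbations are axially symmetric. Filled vortices can have non-axisymmetric instabilities [20], and we make no claim about these.
2. We prove a lower bound on the lifetime only. A heuristic WKB estimate for the barrier gives a loss rate of order $\exp(-2\nu^{3/2}N/3k^3)$. This suggests that $N/(\ln N)^{3/2}$ is the true order of the exponent.
3. The constants come from compactness arguments, so the proof does not say how large $N$ must be in an experiment.

## Appendix: Physical scales

Let $m$ be the atomic mass and $\mu_1$ the chemical potential of the bulk component. Lengths are measured in units of $\xi=(\hbar^2/2m\mu_1)^{1/2}$, times in units of $\hbar/\mu_1$, and densities in units of $n=\mu_1/g_{11}$.

The number of trapped atoms is $\tilde Q=n\xi^3Q$, and the string tension is $\tilde\mu=(\pi\hbar^2n/m)\ln(\tilde R/\xi)$. The radius and the time for which the ring stays at rest obey

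$$\tilde R\sim\left(\frac{\hbar^2}{2m}\,\frac{N^2\tilde Q}{\pi\tilde\mu}\right)^{1/3},\qquad \tilde T\ge\frac{\hbar}{\mu_1}\exp\left[\frac{cN}{(\ln N)^{3/2}}\right].$$
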